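\documentclass[reqno,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the Fischler--Rivoal theorem\\
on Stokes constants of $E$-operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In [{\em Arithmetic theory of $E$-operators}, J. \'Ec. polytech. Math. {\bf 3} (2016), 31--65], Fischler and Rivoal showed that the Stokes constants of an $E$-function, and the coefficients of its expansion at infinity, are built from values of $G$-functions and of derivatives of $\Gamma$ at rational points. We give a simpler proof of their whole statement, including the existence of the expansion in large sectors and the bound on the order of the derivatives. The Laplace transform of the $E$-function is replaced with a primitive of such high order that it is continuous at the singular points. The $E$-function then becomes a finite sum of ordinary Laplace integrals, and the theorem can be read off Euler's integral for $\Gamma$.
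\end{abstract}

\section{Introduction}

Andr\'e's $E$-operators \cite{YA} have bases of solutions with algebraic coefficients both at $0$ and at $\infty$. Fischler and Rivoal \cite{ateo} determined which numbers are needed to pass from the first to the second. The purpose of this note is to simplify the proof of their theorem. We first describe the objects involved, viewing $\Qbar$ as a subfield of $\C$.

\begin{defi}
A series $\sum_{n\ge0}a_nz^n\in\Qbar[[z]]$ is a $G$-function if it is annihilated by a non-zero element of $\Qbar[z,\frac{\dd}{\dd z}]$ and if, for some $C$, the conjugates of $a_n$ and the least common denominator of $a_0,\ldots,a_n$ are at most $C^{n+1}$ in modulus. In this case $\sum_{n\ge0}a_nx^n/n!$ is called an $E$-function.
\end{defi}

Let $\GG$ be the set of values that analytic continuations of $G$-functions take at algebraic points. By \cite{gvalues}, it is a ring which contains $\Qbar$, $1/\pi$, and every logarithm of a non-zero algebraic number (in particular $i\pi$).

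\begin{defi}
The $\GG$-module generated by the numbers $\Gamma^{(\ell)}(a)$, with $\ell\ge0$ and $a\in\Q\setminus\Z_{\le0}$, is denoted by $\bS$.
\end{defi}

The Laplace transform of an $E$-function $E(x)=\sum a_nx^n/n!$ is
$$g(z)=\sum_{n\ge0}a_nz^{-n-1},$$
a $G$-function of $1/z$. Let $\Sigma\subset\Qbar$ be a finite set such that $g$ can be continued along every path in $\C\setminus\Sigma$. For instance, one may take the finite singularities of any non-zero operator in $\Qbar[z,\frac{\dd}{\dd z}]$ that annihilates $g$. We call $\theta\in\R$ {\em admissible} for $E$ if $(\rho-\rho')e^{i\theta}\notin\R$ for all distinct $\rho,\rho'\in\Sigma$. This excludes finitely many directions modulo $2\pi$. The theorem concerns expansions
\begin{equation}\label{eqdev}
E(x)\approx\sum_{\rho\in\Sigma}e^{\rho x}\sum_{\alpha\in S}\sum_{j\in T}\sum_{n\ge0}c_{\rho,\alpha,j,n}\,x^{-n-\alpha}\log(1/x)^j
\end{equation}
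in a sector of opening greater than $\pi$ bisected by $\theta$ (see \S\ref{ssecasy}). The sets $S\subset\Q$ and $T\subset\N$ are finite, and the elements of $S$ are distinct modulo $\Z$.

Andr\'e proved \cite[\S4]{YA} that $E$ is annihilated by an $E$-operator $L\in\Qbar[x,\frac{\dd}{\dd x}]$, and that the solutions of such an operator at $0$ are finite sums
\begin{equation}\label{eqF}
F(x)=\sum_\lambda\phi_\lambda\,x^{s_\lambda}(\log x)^{k_\lambda}E_\lambda(x)
\end{equation}
with $\phi_\lambda\in\C$, $s_\lambda\in\Q$, $k_\lambda\in\N$ and $E$-functions $E_\lambda$. He also proved that $L$ has a basis $H_1,\ldots,H_\mu$ of formal solutions at $\infty$ shaped like the right-hand side of \eqref{eqdev}, with algebraic coefficients. The {\em Stokes constants} of a solution, in the direction $\theta$, are the coordinates of its expansion in this basis.

\begin{theo}[Fischler--Rivoal]\label{thmain}
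Let $E$ be an $E$-function and let $\theta$ be admissible. Then $E$ has a unique expansion \eqref{eqdev}, and the following hold.
\begin{enumerate}
\item[$(i)$] Its Stokes constants lie in $\bS$.
\item[$(ii)$] Every $c_{\rho,\alpha,j,n}$ lies in $\bS$.
\item[$(iii)$] Fix $\rho,\alpha,n$, and suppose that $k$ is the largest index with $c_{\rho,\alpha,k,n}\ne0$. Then
$$c_{\rho,\alpha,j,n}\in\GG\,\Gamma(\alpha)+\GG\,\Gamma'(\alpha)+\cdots+\GG\,\Gamma^{(k-j)}(\alpha)\qquad(j\le k),$$
where $\Gamma^{(\ell)}(\alpha)$ is to be replaced with $\Gamma^{(\ell)}(1)$ if $\alpha\in\Z_{\le0}$.
\item[$(iv)$] Assertions $(i)$ and $(ii)$ remain true for a solution \eqref{eqF} of an $E$-operator, if the $\phi_\lambda$ are algebraic and $\theta$ is admissible for each $E_\lambda$.
\end{enumerate}
\end{theo}

This is Theorem 3 of \cite{ateo}; we use the numbering of the arXiv version of June 2014. The proof given there writes $E(x)$ as a sum of integrals of $g(z)e^{xz}$ along infinite loops, one around each $\rho\in\Sigma$. As $g$ need not be integrable at $\rho$, the loops cannot be collapsed, and most of the work goes into them. Each integral is split according to a local basis of solutions. Remainder estimates are adapted from \cite{DiP} and differentiated with respect to the exponent. The outcome is arranged, by means of Hadamard products, into a multiple sum involving derivatives of $1/\Gamma$. These are finally converted into derivatives of $\Gamma$, by the reflection formula at non-integers, and by zeta values and Bell polynomials at integers. The later treatment in \cite{micro} uses the same loop integrals, and the recent work \cite{Coulomb} applies the formula of \cite{ateo} as it stands. We know of no simpler proof in the literature.

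\medskip

These steps can be avoided. We integrate by parts $m$ times, until $g$ has been replaced with a primitive that is continuous at the points of $\Sigma$. The loops then collapse and leave the exact formula
\begin{equation}\label{eqexact}
E(x)=x^m\sum_{\rho\in\Sigma}e^{\rho x}\int_0^{e^{-i\theta}\infty}v_\rho(t)\,e^{-xt}\,\dd t,
\end{equation}
where $2i\pi v_\rho$ is the jump of the primitive across a cut issuing from $\rho$. Near $0$, $v_\rho$ is a convergent series of terms $t^{a-1}p(\log t)$ with $p\in\GG[X]$, and now all the $a$ are {\em positive}. The substitution $u=xt$, Taylor's formula for $p(\log\frac1x+\log u)$, and Euler's integral $\Gamma^{(\ell)}(a)=\int_0^\infty e^{-u}u^{a-1}(\log u)^\ell\,\dd u$ therefore give
\begin{equation}\label{eqeuler}
\int_0^{\infty}t^{a-1}p(\log t)\,e^{-xt}\,\dd t=x^{-a}\sum_{\ell\ge0}\frac{\Gamma^{(\ell)}(a)}{\ell!}\,p^{(\ell)}\Big(\log\frac1x\Big)
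\end{equation}
along any ray on which $|\arg(xt)|<\pi/2$. Assertion $(iii)$ is visible in this identity, whether or not $a$ is an integer, and one elementary inequality controls the remainders.

From \cite{ateo} we keep the use of $g$, the parallel cuts, and the deduction of $(i)$ and $(iv)$ from $(ii)$, but we rely on no statement of that paper. The reduction of Stokes constants to a Fuchsian connection problem is older; see \cite{BJL} and, for $E$-operators, \cite{YA}. Collapsing a loop at an integrable singularity is also classical: it is the passage from a major to its minor in \'Ecalle's theory \cite{Sauzin}. Our contribution is the remark that one can reduce to this case at no arithmetic cost, and that the computations then disappear. Besides the properties of $\GG$ quoted above and textbook analysis, the only input is the theorem of Andr\'e, Chudnovsky and Katz, which \cite{ateo} also requires.

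\medskip

Local expansions of $g$ are the subject of \S\ref{seclocal}. Formula \eqref{eqexact} and Theorem \ref{thmain} are proved in \S\ref{secstokes}. In \S\ref{secappli}, which is not needed for the theorem, we recover the explicit expansion of \cite{ateo} and work out an example.

\section{Local expansions of $G$-functions}\label{seclocal}

For a polynomial $p$, let $\|p\|$ be the sum of the moduli of its coefficients.

\begin{defi}
A $\GG$-series is a series $\sum_aw^{a-1}p_a(\log w)$ in which the indices $a$ are rational, bounded below and have a common denominator, the $p_a\in\GG[X]$ have bounded degree, and $\sum_a\|p_a\|r^a<\infty$ for some $r>0$.
\end{defi}

These series form a $\GG$-module, which is stable under $w\mapsto e^{\pm i\pi}w$. It is also stable under termwise integration, which raises each index by $1$. Indeed $w^{a-1}p(\log w)$ has the primitive $w^aq(\log w)$, with $q=\sum_\ell(-1)^\ell a^{-\ell-1}p^{(\ell)}$ if $a\ne0$ and $q=\int_0^Xp$ if $a=0$.

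For the next statement see \cite[\S3, in particular p.~719]{YA}. The class of $G$-operators, to which it applies, is invariant under $z\mapsto1/z$.

\begin{theo}[Andr\'e, Chudnovsky, Katz]\label{thack}
Let $g\neq0$ be a $G$-function of $1/z$, and let $\calD\in\Qbar(z)[\frac{\dd}{\dd z}]$ be the monic operator of least order $\nu$ that annihilates $g$. Then $\calD$ is Fuchsian on $\C\cup\{\infty\}$, with rational exponents. At each $\rho\in\Qbar$ it has a basis of solutions $y_1,\ldots,y_\nu$ which are finite sums of terms $w^s(\log w)^kG(w)$, where $w=z-\rho$, $s\in\Q$, $k\in\N$ and $G$ is a $G$-function.
\end{theo}

The following consequence and its Wronskian proof are due to Fischler and Rivoal \cite[\S4]{gvalues}. It is quoted in \cite{ateo}; we include the argument for completeness.

\begin{lem}\label{lemlocal}
Near any $\rho\in\Qbar$, every branch of $g$ is a $\GG$-series in $w=z-\rho$.
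\end{lem}

\begin{proof}
Write $g=\sum_j\varpi_jy_j$; it suffices to show that $\varpi_j\in\GG$. Since $\calD$ is Fuchsian with rational exponents, the Wronskian of the $y_j$ is $W=c\prod_\sigma(z-\sigma)^{e_\sigma}$, with $c\ne0$, $\sigma\in\Qbar$ and $e_\sigma\in\Q$. Its expansion at $\rho$ has algebraic coefficients, so $c$ is algebraic. Take $\beta\in\Qbar\setminus\{0,\rho\}$ close to $\rho$. Then $W(\beta)\in\Qbar^*$, and all the numbers $y_j^{(k)}(\beta)$ and $g^{(k)}(\beta)$ lie in $\GG$, because derivatives of $G$-functions are $G$-functions. Now apply Cramer's rule to the system $g^{(k)}(\beta)=\sum_j\varpi_jy_j^{(k)}(\beta)$, $0\le k<\nu$.
\end{proof}

\section{Stokes constants of $E$-functions}\label{secstokes}

\subsection{Asymptotic expansions}\label{ssecasy}

A {\em large sector} bisected by $\theta$ is a set
$$U=\{x:\ |x|\ge R,\ |\arg x-\theta|\le\pi/2+\eps\},\qquad R\ge1,\quad 0<\eps<\pi/2.$$
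Powers and logarithms of $x$ are defined by this determination of $\arg x$.

\begin{defi}
For $f$ holomorphic on $U$, we write $f\sim\sum_ax^{-a}P_a(\log\frac1x)$ if there are $B,C>0$ such that
\begin{equation}\label{eqgevrey}
\Big|f(x)-\sum_{a<A}x^{-a}P_a\Big(\log\frac1x\Big)\Big|\le(CA)^A|x|^{B-A}\qquad(x\in U)
\end{equation}
for every sufficiently large real $A$. Relation \eqref{eqdev} means that $E=\sum_\rho e^{\rho x}f_\rho$ on some $U$, where $f_\rho\sim\sum_ax^{-a}P_{\rho,a}(\log\frac1x)$ and $P_{\rho,\alpha+n}(X)=\sum_jc_{\rho,\alpha,j,n}X^j$.
\end{defi}

Such expansions can be added, and multiplied by $x^s(\log x)^k$. In \cite{ateo} the series is cut at $n<N$ and the bound is $C^NN!\,|x|^{B-N}$. That bound follows from \eqref{eqgevrey} after enlarging $B$ and $C$. Indeed, for $A=N$ the two partial sums differ by a bounded number of terms with $a=N+O(1)$, and each such term is the difference of two remainders.

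We need two facts of pure analysis. The first is a form of Watson's lemma.

\begin{lem}\label{lemwatson}
Let $v$ be holomorphic on $V=\{t\ne0:\ |\arg t+\theta|\le\eta\}$, where $0<\eta<\pi/2$. Assume that $v$ has polynomial growth at infinity, and that near $0$ it is a $\GG$-series $\sum_{a>0}t^{a-1}p_a(\log t)$. Then the integral below continues analytically to a large sector bisected by $\theta$, on which
$$\int_0^{e^{-i\theta}\infty}v(t)e^{-xt}\,\dd t\ \sim\ \sum_ax^{-a}\sum_{\ell\ge0}\frac{\Gamma^{(\ell)}(a)}{\ell!}\,p_a^{(\ell)}\Big(\log\frac1x\Big).$$
\end{lem}

\begin{proof}
By Cauchy's theorem, turning the ray of integration inside $V$ continues the integral to $|\arg x-\theta|\le(\pi+\eta)/2$. For each such $x$ we may use a ray on which $|\arg(xt)|\le(\pi-\eta)/2$. On this ray $\Re(xt)\ge2\kappa|xt|$, where $2\kappa=\sin(\eta/2)$. In view of \eqref{eqeuler}, what has to be bounded is the integral of $v_A(t)e^{-xt}$, where $A\ge2$ and $v_A=v-\sum_{a<A}t^{a-1}p_a(\log t)$.

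Fix $r>0$ such that $\sum\|p_a\|r^a<\infty$ and the series represents $v$ for $|t|\le r$. The constants implied by $\ll$ below do not depend on $a$, $A$, $t$ or $x$. The $p_a$ have bounded degree, so $|t\,p_a(\log t)|\ll\|p_a\|e^{|t|}$ on $V$. Moreover
$$|t|^a\le r^a(|t|/r)^A\quad\text{ if $|t|\le r$ and $a\ge A$, or if $|t|\ge r$ and $a<A$.}$$
For $|t|\le r$ we sum over $a\ge A$. For $|t|\ge r$ we sum over $a<A$ and use $|v(t)|\ll|t|^{-2}e^{|t|}$. In both cases
$$|v_A(t)|\ll r^{-A}|t|^{A-2}e^{|t|}.$$
If $|x|\ge1/\kappa$, then $|t|-\Re(xt)\le-\kappa|xt|$ on the ray. The integral of $v_A(t)e^{-xt}$ is thus $\ll r^{-A}\,\Gamma(A-1)\,(\kappa|x|)^{1-A}$, which gives \eqref{eqgevrey}.
\end{proof}

The second fact only serves to show that the coefficients and the Stokes constants are well defined. It is a variant of \cite[Lemma 1]{ateo}.

\begin{lem}\label{lemindep}
If a finite sum $\sum_\rho e^{\rho x}f_\rho$ vanishes on $U$, where the $f_\rho$ are holomorphic with polynomial growth, then every $f_\rho$ is zero.
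\end{lem}

\begin{proof}
Suppose not, and discard the $f_\rho$ that are zero. Choose $\varphi$ with $|\varphi-\theta|<\eps$ such that the numbers $\Re(i\rho e^{i\varphi})$ are distinct, and let $\rho=\sigma$ give the largest. The half-plane $x=e^{i\varphi}(R+u)$, $\Re u\ge0$, lies in $U$, and $\psi(u)=x^{-B}f_\sigma(x)$ is bounded there if $B$ is large. The relation shows that $\psi(iy)$ decays exponentially as $y\to+\infty$, so that $\int_\R(1+y^2)^{-1}\log|\psi(iy)|\,\dd y=-\infty$. But this integral is finite for every non-zero bounded holomorphic function on the half-plane (\cite[Theorem 15.19]{Rudin}, transported from the disc). Hence $f_\sigma=0$, a contradiction.
\end{proof}

Thus a function determines its components $f_\rho$, and has at most one expansion \eqref{eqdev}. If it is annihilated by $L\in\C[x,\frac{\dd}{\dd x}]$, this expansion is a formal solution of $L$. Indeed, by Cauchy's inequalities the expansion of $f_\rho$ can be differentiated termwise on a smaller large sector, and Lemma \ref{lemindep} then gives $L(e^{\rho x}f_\rho)=0$ for each $\rho$.

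\subsection{Notation and statement of Theorem \ref{thexact}}

Let $E\ne0$ be an $E$-function and let $\theta$ be admissible. The cuts $\rho-e^{-i\theta}\R_{\ge0}$, for $\rho\in\Sigma$, lie on distinct parallel lines. Their complement $\Omega$ is simply connected, and on it we take $|\arg(z-\rho)+\theta|<\pi$. Choose $M$ so large that the series $g$ converges for $|z|>M/2$ and the cuts lie in the half-strip
$$\Pi=\{z:\ \Re(ze^{i\theta})<M,\ |\Im(ze^{i\theta})|<M\}.$$
We continue $g$ from the complement of $\Pi$ to $\Omega$.

By Lemma \ref{lemlocal}, $g$ is a $\GG$-series near each $\rho\in\Sigma$. Choose $m\in\N$ such that $a+m>1$ for all the indices $a$ of these series, and let $h$ be any holomorphic function on $\Omega$ with
$$(-1)^mh^{(m)}=g.$$
Using the boundary values of $h$ on the two banks of the cut at $\rho$, put
\begin{equation}\label{eqjump}
v_\rho(t)=\frac{h(\rho+e^{-i\pi}t)-h(\rho+e^{i\pi}t)}{2i\pi}\qquad(\arg t=-\theta).
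\end{equation}

\begin{theo}\label{thexact}
Each $v_\rho$ extends to a function satisfying the hypotheses of Lemma \ref{lemwatson}, and \eqref{eqexact} holds for $|\arg x-\theta|<\pi/2$.
\end{theo}

\subsection{Proof of Theorem \ref{thexact}}\label{ssecexact}

Integrate the local series of $g$ termwise $m$ times. We find that near $w=0$, $h(\rho+w)$ is a complex polynomial in $w$ plus a $\GG$-series with indices $>1$. In particular $h$ has a finite limit at $\rho$. The polynomial cancels in \eqref{eqjump}, and $1/(2i\pi)\in\GG$. Hence $v_\rho$ is, near $0$, a $\GG$-series with indices $>1$.

For small $\eta$ the sector $\rho-V$ does not meet $\Sigma$, so both terms of \eqref{eqjump} continue to $V$. As $h$ is annihilated by the Fuchsian operator $\calD\circ(\frac{\dd}{\dd z})^m$, every branch of $h$ or of a derivative of $h$ has polynomial growth when $z\to\infty$ with bounded argument. This proves the first assertion.

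Now let $|\arg x-\theta|<\pi/2$, so that $e^{xz}$ decays exponentially as $z\to\infty$ in $\overline\Pi$. We integrate the series $g$ termwise on a circle, deform the circle outwards into the positively oriented boundary $\partial\Pi$, and integrate by parts $m$ times:
$$
E(x)=\frac1{2i\pi}\int_{|z|=M}g(z)e^{xz}\,\dd z=\frac1{2i\pi}\int_{\partial\Pi}g(z)e^{xz}\,\dd z=\frac{x^m}{2i\pi}\int_{\partial\Pi}h(z)e^{xz}\,\dd z.
$$
On the circle, $g$ denotes the sum of the series; on $\partial\Pi$ this sum agrees with the branch chosen on $\Omega$.

The lines carrying the cuts divide $\Pi$ into thinner half-strips. On each of them $h$ is holomorphic, continuous up to the boundary, and of polynomial growth. So the integral of $h(z)e^{xz}$ around each of them is zero. When we add these relations, the edges inside $\Pi$ cancel except along the cuts. Therefore $\partial\Pi$ may be replaced with the cuts, each followed inwards on the bank $\arg(z-\rho)=-\theta-\pi$ and outwards on the other bank. Setting $z=\rho-t$ gives \eqref{eqexact}. \qed

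\subsection{Proof of Theorem \ref{thmain}}

Write $v_\rho(t)=\sum_{b>1}t^{b-1}p_{\rho,b}(\log t)$, with $p_{\rho,b}\in\GG[X]$. By Lemma \ref{lemwatson} and analytic continuation, \eqref{eqexact} holds on a large sector and provides an expansion \eqref{eqdev}, which is unique by \S\ref{ssecasy}. Its non-zero polynomials are given by
\begin{equation}\label{eqcoeff}
\sum_jc_{\rho,\alpha,j,n}X^j=\sum_{\ell\ge0}\frac{\Gamma^{(\ell)}(b)}{\ell!}\,p_{\rho,b}^{(\ell)}(X),\qquad b=\alpha+n+m>1.
\end{equation}

Since $\Gamma(b)\ne0$, the degree $k$ of \eqref{eqcoeff} is that of $p_{\rho,b}$. So only the terms with $\ell\le k-j$ contribute to the coefficient of $X^j$. Put $\alpha^*=1$ if $\alpha\in\Z_{\le0}$, and $\alpha^*=\alpha$ otherwise. As $b-\alpha^*\in\Z$, the quotient $\Gamma(b+s)/\Gamma(\alpha^*+s)$ lies in $\Q(s)$, and it has no pole at $s=0$. Hence $\Gamma^{(\ell)}(b)$ is a $\Q$-linear combination of $\Gamma(\alpha^*),\ldots,\Gamma^{(\ell)}(\alpha^*)$. This proves $(iii)$, and $(ii)$ follows.

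For $F$ as in $(iv)$, multiply the expansion of each $E_\lambda$ by $\phi_\lambda x^{s_\lambda}(\log x)^{k_\lambda}$ and add. This gives $(ii)$ for $F$. Another determination of $\log x$ in \eqref{eqF} would only introduce factors from $\Qbar[i\pi]\subset\GG$.

Finally, the expansion of $E$ or $F$ is a formal solution of $L$ by \S\ref{ssecasy}, say $\omega_1H_1+\cdots+\omega_\mu H_\mu$. Comparing coefficients gives a linear system for $\omega_1,\ldots,\omega_\mu$ with algebraic matrix and right-hand side in $\bS$. It has rank $\mu$, because $H_1,\ldots,H_\mu$ are linearly independent. Solving $\mu$ independent equations shows that $\omega_1,\ldots,\omega_\mu\in\bS$. This proves $(i)$ and $(iv)$. \qed

\section{Application to explicit expansions}\label{secappli}

The expansion can also be written in terms of $g$ alone.

\begin{coro}
If $g(\rho+w)=\sum_aw^{a-1}q_{\rho,a}(\log w)$ in $\Omega$ near each $\rho\in\Sigma$, then
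$$E(x)\approx\sum_{\rho\in\Sigma}e^{\rho x}\sum_a\Big[q_{\rho,a}\Big(\frac{\partial}{\partial s}\Big)\frac{x^{-s}}{\Gamma(1-s)}\Big]_{s=a}.$$
\end{coro}

\begin{proof}
Our expansion is obtained from the local series of $g$ term by term. The term $g_0(w)=w^{a-1}q_{\rho,a}(\log w)$ contributes $e^{\rho x}$ times $x^m\int_0^{e^{-i\theta}\infty}v(t)e^{-xt}\,\dd t$, where $v$ is the jump \eqref{eqjump} formed from $g_0$. The integrations by parts and the collapse of $\partial\Pi$ in \S\ref{ssecexact} apply to $g_0$, with a single cut at $0$. They show that this last expression equals $\frac1{2i\pi}\int_{\partial\Pi}g_0(w)e^{xw}\,\dd w$. It remains to apply $q_{\rho,a}(\partial/\partial s)$ to Hankel's formula $\frac1{2i\pi}\int_{\partial\Pi}w^{s-1}e^{xw}\,\dd w=x^{-s}/\Gamma(1-s)$.
\end{proof}

This is \cite[Theorem 6]{ateo} in condensed form. Indeed, a term $w^{\tau+n}(\log w)^k$ of $g$ contributes the $k$-th derivative at $y=\tau$ of
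$$\frac1{\Gamma(1+\lfloor\tau\rfloor-y)}\cdot\frac{\Gamma(1+\lfloor\tau\rfloor-y)}{\Gamma(-y-n)}\cdot x^{-y-n-1},$$
and Leibniz' rule for these three factors produces the multiple sum displayed there.

\medskip

As an example, take $E(x)=\sum_{n\ge1}\frac{(-x)^n}{n\cdot n!}$ and $0<\theta<\pi$. Then $g(z)=\frac{\log z-\log(1+z)}z$ and $\Sigma=\{0,-1\}$, and we may take $m=2$. Near $0$, $h(z)$ differs from $\frac12z(\log z)^2-z\log z$ by a holomorphic function, so $v_0(t)=t(\log t-1)$. By \eqref{eqeuler}, the term $\rho=0$ of \eqref{eqexact} is
$$\Gamma(2)\big(\log(1/x)-1\big)+\Gamma'(2)=\log(1/x)-\gamma,$$
which is the classical way in which Euler's constant enters the exponential integral.

\def\refname{Bibliography}
\begin{thebibliography}{9}

\bibitem{YA} Y. Andr\'e, {\em S\'eries Gevrey de type arithm\'etique, I. Th\'eor\`emes de puret\'e et de dualit\'e}, Ann. of Math. {\bf 151} (2000), 705--740.

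\bibitem{BJL} W. Balser, W. B. Jurkat and D. A. Lutz, {\em On the reduction of connection problems for differential equations with an irregular singular point to ones with only regular singularities, I}, SIAM J. Math. Anal. {\bf 12} (1981), 691--721.

\bibitem{Coulomb} M. Coulomb, {\em Explicit asymptotic expansion of hypergeometric functions and applications}, preprint (2026), arXiv:2612.22420.

\bibitem{DiP} V. Ditkine and A. Proudnikov, {\em Calcul op\'erationnel}, Mir, Moscow, 1979.

\bibitem{gvalues} S. Fischler and T. Rivoal, {\em On the values of $G$-functions}, Comment. Math. Helv. {\bf 89} (2014), 313--341.

\bibitem{ateo} S. Fischler and T. Rivoal, {\em Arithmetic theory of $E$-operators}, J. \'Ec. polytech. Math. {\bf 3} (2016), 31--65; arXiv:1406.5995.

\bibitem{micro} S. Fischler and T. Rivoal, {\em Microsolutions of differential operators and values of arithmetic Gevrey series}, Amer. J. Math. {\bf 140} (2018), 317--348; arXiv:1506.03574.

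\bibitem{Rudin} W. Rudin, {\em Real and complex analysis}, third edition, McGraw-Hill, 1987.

\bibitem{Sauzin} D. Sauzin, {\em Resurgent functions and splitting problems}, RIMS K\^oky\^uroku {\bf 1493} (2006), 48--117.

\end{thebibliography}

\end{document}
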